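\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\C{\mathcal C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Parallel stable leaves]{Parallel stable leaves and cohomological obstructions to Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every Anosov diffeomorphism has a one-parameter family of stable leaves which stay uniformly close to one another along their entire extent. The estimate behind this fact produces a new cohomology class of Ruelle--Sullivan type when the weakest unstable direction is pinched. In particular, $\Sph^3\times\Sph^3$ carries no transitive Anosov diffeomorphism with a pinched weak bundle.
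\end{abstract}
\maketitle

\section{Introduction}
Throughout, $f$ is a smooth Anosov diffeomorphism of a closed connected manifold $M$. Thus there is an invariant splitting $TM=E^s\oplus E^u$, the bundle $E^u$ is uniformly expanded, and for some $C\ge1$ and $0<a_-\le a_+$
\begin{equation}\label{stable}
C^{-1}e^{-a_+k}\|v\|\le\|Df^kv\|\le Ce^{-a_-k}\|v\|,\qquad v\in E^s,\ k\ge0.
\end{equation}
We write $W^s,W^u$ for the invariant foliations and $s,u$ for their dimensions.

According to the conjecture of Anosov and Smale \cite{Sm}, $f$ should be conjugate to an affine map of an infranilmanifold. It is not even known whether $M$ can be simply connected. Gogolev and Rodriguez Hertz \cite{GRH} excluded many manifolds by means of the Lefschetz formula and asked about $\Sph^3\times\Sph^3$, where the Lefschetz numbers can be those of an automorphism of the $2$-torus. To go further one has to use the geometry of the two foliations. Locally they form a product. The classical classification theorems prove, under strong hypotheses, that this product structure is global.

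Our first result is that a part of the global product structure is always present.

\begin{theorem}\label{parallel}
Let $f$ be any Anosov diffeomorphism and let $\varepsilon>0$. There exist a point $x$, a non-constant path $\gamma\colon[0,1]\to W^u(x)$ starting at $x$, and a continuous map $\Phi\colon[0,1]\times W^s(x)\to M$ with $\Phi(t,x)=\gamma(t)$, such that
\begin{enumerate}
\item each $\Phi(t,\cdot)$ is a homeomorphism of $W^s(x)$ onto $W^s(\gamma(t))$;
\item each $\Phi(\cdot,y)$ is a path in $W^u(y)$ which starts at $y$ and has diameter at most $\varepsilon$ in that leaf.
\end{enumerate}
\end{theorem}

Hence uncountably many stable leaves are $\varepsilon$-parallel forever. No assumption is made on the spectrum, the dimension or transitivity. The statement is special to diffeomorphisms: it fails for the weak stable foliation of the geodesic flow of a hyperbolic surface.

The path $\gamma$ is one that grows as slowly as possible under iteration. When slowly growing paths fill out an invariant bundle, they can be detected in cohomology. A non-zero invariant subbundle $E^c\subset E^u$ is a \emph{weak bundle} if there is a dominated splitting $E^u=E^c\oplus E^{uu}$ in which $E^{uu}$ is the more expanded summand. We allow $E^{uu}=0$. Put $d=\dim E^c$; if $d=1$ we speak of a \emph{weak line}. We call $E^c$ \emph{pinched} if
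\begin{equation}\label{deriv}
C^{-1}e^{b_-k}\|v\|\le\|Df^kv\|\le Ce^{b_+k}\|v\|,\qquad v\in E^c,\ k\ge0,
\end{equation}
with constants $0<b_-\le b_+$ that satisfy
\begin{equation}\label{pinch}
\frac{a_-}{a_+}+\frac{b_-}{b_+}>1.
\end{equation}
For a weak line less will be needed. We say that it has \emph{pinched growth} if \eqref{pinch} holds for constants such that
\begin{equation}\label{growth}
C^{-1}e^{b_-k}\le\operatorname{length}(f^kI)\le Ce^{b_+k},\qquad k\ge0,
\end{equation}
for every arc $I$ of length one tangent to $E^c$.

Nothing is assumed about the rates on $E^{uu}$. Whatever the stable rates are, \eqref{pinch} holds once $b_+/b_-$ is close to $1$. Every hyperbolic infranilmanifold automorphism has a pinched weak bundle, and having one is a $C^1$-open property.

By an \emph{integral manifold} of a continuous plane field we mean a connected $C^1$ immersed manifold whose tangent spaces are the planes of the field.

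\begin{theorem}\label{class}
Let $f$ be transitive, let $E^c\ne E^u$ be a weak bundle, and let $E^s$, $E^c$, $E^{uu}$ be orientable. Assume that either
\begin{enumerate}
\item[(a)] $E^c$ is a line with pinched growth, or
\item[(b)] $E^c$ is pinched and has a complete integral manifold.
\end{enumerate}
Then $H^{u-d}(M;\R)\ne0$.
\end{theorem}

\begin{cor}\label{gaps}
Let $M$ be simply connected and suppose that no two consecutive Betti numbers of $M$ are both non-zero. Then no transitive Anosov diffeomorphism of $M$ has a weak line with pinched growth. In particular, none has a weak line that integrates to a uniquely ergodic flow.
\end{cor}

For $k\ge2$ the corollary applies to all powers $(\Sph^k)^m$ and to all $(k-1)$-connected $2k$-manifolds. In low codimension there is no restriction on the dimension of the weak bundle.

\begin{theorem}\label{spheres}
Let $M$ be $2$-connected. Then no transitive Anosov diffeomorphism of $M$ with $u\le3$ has a pinched weak bundle. In particular, no transitive Anosov diffeomorphism of $\Sph^3\times\Sph^3$ has a pinched weak bundle.
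\end{theorem}

This falls short of a full solution of the problem of \cite{GRH}, since transitivity and pinching are assumed. The path of Theorem~\ref{parallel} requires neither, but we have not excluded that it shrinks to a point as it slides along $W^s(x)$. The simplest form of the remaining difficulty is the following.

\begin{problem}
Prove that a weak line of a transitive Anosov diffeomorphism always has pinched growth.
\end{problem}

\begin{example}
We outline the argument for a weak line on $\Sph^3\times\Sph^3$. The strong unstable leaves are surfaces of polynomial growth, and averaging over them gives a $2$-cycle. An integral manifold of $E^s\oplus E^c$ of polynomial growth would give a transverse $4$-cycle. The two cycles would intersect positively, although both are null-homologous. The work lies in finding this integral manifold. Neither $f$ nor $f^{-1}$ contracts $E^s\oplus E^c$, so the usual reason for polynomial growth is absent.
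\end{example}

The closest earlier results, and the ideas borrowed from them, are as follows.
\begin{enumerate}
\item Franks and Newhouse \cite{Fr,New} classified Anosov diffeomorphisms of codimension one.
\item Brin \cite{Br} proved global product structure when the whole spectrum is pinched, and Brin and Manning \cite{BM} deduced the classification. Inequality \eqref{pinch} with $E^c=E^u$ is Nekrashevych's sharpening of their condition \cite{Nek}; see also Hammerlindl \cite{Ha}. Lemmas~\ref{slide} and~\ref{order} adapt these ideas. The new point is that they can be applied to a single family of paths, with no control over the other unstable directions.
\item Ruelle and Sullivan \cite{RS} proved that $H^u(M;\R)\ne0$ if $f$ is transitive and $E^s$, $E^u$ are orientable. Section~\ref{betti} uses their intersection argument, Plante's averaging \cite{Pl} and Sullivan's smoothing of foliation cycles \cite{Su}.
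\item Further obstructions, for various products, are due to Gogolev and Lafont \cite{GL} and Neofytidis \cite{Neo}. DeWitt and Gogolev \cite{DG} construct dominated splittings, hence weak bundles, from narrow periodic data.
\end{enumerate}

\section{Rectangles of Anosov diffeomorphisms}\label{rect}
We use the standard facts that stable and unstable leaves are diffeomorphic to Euclidean spaces, and that for transitive $f$ all of them are dense and all iterates of $f$ are transitive.

Our statements are not affected by passing to an iterate. So we assume that $Df$ expands $E^u$, and $Df^{-1}$ expands $E^s$, by a factor of at least $2$. If a weak bundle is given, we also assume that $Df^{-1}$ at least halves the \emph{slope} $\|v^{uu}\|/\|v^c\|$ of vectors $v\in E^u$. Let $\Lambda$ be a bound for $\|Df^{\pm1}\|$. We multiply the metric by a large constant, so that at distances up to $10$ the manifold is almost flat and the invariant bundles are almost constant.

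Let $d^s,d^u$ be the distances in the leaves. If $d^u(x,x')\le3$ and $d^s(x,y)\le3$, the local leaves $W^s(x')$ and $W^u(y)$ meet in a single point $[x',y]$. It depends continuously on the data, and the distances along opposite sides of the resulting quadrilateral differ by at most $1/4$.

A \emph{stable} or \emph{unstable path} is a continuous path in a leaf of the corresponding foliation. Its diameter is measured in the leaf. A \emph{rectangle} is a continuous map $R\colon[0,1]^2\to M$ such that all paths $R(\cdot,\tau)$ are unstable and all paths $R(t,\cdot)$ are stable. We call all these paths the \emph{sides} of $R$. We say that $R$ is \emph{spanned} by $\gamma=R(\cdot,0)$ and $\sigma=R(0,\cdot)$, and we call $R(1,1)$ its \emph{far vertex}. Rectangles have the following properties.
\begin{enumerate}
\item[(R1)] Two paths span at most one rectangle.
\item[(R2)] An unstable and a stable path of diameter at most $1$ with a common initial point span a rectangle, given by the bracket. Its sides exceed the parallel spanning paths in diameter by at most $1/4$.
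\item[(R3)] The side $R(1,\cdot)$ depends only on $\sigma$ and the point $\gamma(1)$. Likewise, $R(\cdot,1)$ depends only on $\gamma$ and the point $\sigma(1)$.
\end{enumerate}
The first two follow from the local product structure. For (R3), take two such rectangles and apply a large negative iterate of $f$, so that all their unstable sides have diameter at most $1$. In both rectangles, $R(1,\cdot)$ is then obtained from $\gamma(1)$ by the same succession of brackets with points of $\sigma$.

For an unstable path $\gamma$, let $\nu_k(\gamma)$ be the least number of consecutive subpaths into which $\gamma$ can be cut so that their $f^k$-images have diameter at most $1$. For a stable path define $\nu_k$ in the same way, using $f^{-k}$. In both cases $\nu_k$ is non-decreasing in $k$.

Suppose that all stable sides of a rectangle have $f^n$-images of diameter at most $1$. Then every unstable side $\gamma'$ satisfies
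\begin{equation}\label{count}
\nu_k(\gamma')\le\nu_{k+1}(\gamma),\qquad k\ge n.
\end{equation}
Indeed, by (R2) a piece of $f^{k+1}\gamma$ of diameter at most $1$ corresponds to a piece of $f^{k+1}\gamma'$ of diameter at most $5/4$, and $f^{-1}$ halves this bound. The symmetric statement holds for stable sides.

Let $\C$ be a class of unstable paths which is closed under $f^{\pm1}$ and under passing to a parallel side of a rectangle. Put
\[
\alpha_n=\min\{\nu_n(\gamma):\gamma\in\C,\ \diam\gamma\ge\tfrac12\}.
\]
Let $\beta_n$ be the same minimum taken over all stable paths.

\begin{lemma}\label{slide}
Let $n,m\ge0$. Let $\gamma\in\C$ and a stable path $\sigma$ have a common initial point, and suppose that
\[
\nu_{n+1}(\gamma)<\alpha_{n+m},\qquad \nu_{m+1}(\sigma)<\beta_{n+m}.
\]
Then $\gamma$ and $\sigma$ span a rectangle. Its sides $\gamma'$, $\sigma'$ satisfy $\diam f^{-m}\gamma'<1/2$ and $\diam f^n\sigma'<1/2$. Moreover, $\nu_k(\gamma')\le\nu_{k+1}(\gamma)$ for $k\ge n$, and $\nu_k(\sigma')\le\nu_{k+1}(\sigma)$ for $k\ge m$.
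\end{lemma}
\begin{proof}
Applying $f^{-m}$, we reduce to $m=0$. Since $\nu_n(\gamma)<\alpha_n$, we have $\diam\gamma<1/2$. Cut $\sigma$ into pieces of diameter at most $1$. We build the rectangle one piece at a time.

Suppose it has been built over an initial part of $\sigma$, with all unstable sides of diameter at most $1$. By the stable version of \eqref{count}, every stable side $\sigma'$ satisfies
\[
\nu_n(f^n\sigma')=\nu_0(\sigma')\le\nu_1(\sigma)<\beta_n.
\]
Hence $\diam f^n\sigma'<1/2$. Now \eqref{count} applies and gives $\nu_n(\gamma')\le\nu_{n+1}(\gamma)<\alpha_n$ for every unstable side $\gamma'$. As $\gamma'\in\C$, its diameter is in fact less than $1/2$. By (R2) the rectangle extends over the next piece, with unstable sides of diameter less than $3/4$. This completes the induction, and all the stated bounds were obtained along the way.
\end{proof}

\section{Proof of Theorem~\ref{parallel}}
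Let $\C$ be the class of all unstable paths, and put
\[
\ell_n=\inf\{d^u(f^nx,f^ny):d^u(x,y)\ge\tfrac12\}.
\]
Then $\ell_0=1/2$, $2\ell_n\le\ell_{n+1}\le\Lambda\ell_n$ and $\alpha_n\ge\ell_n$.

Choose a pair with $d^u(x,y)\ge1/2$ and $d^u(f^nx,f^ny)\le2\ell_n$. Join the two images by a shortest path, pull it back by $f^n$, and stop it when it first reaches distance $1/2$ from $x$. Call the result $\gamma_n$, and parametrize it on $[0,1]$ so that $f^n\gamma_n$ has constant speed. This speed is at most $2\ell_n$.

The paths $\gamma_n$ are equicontinuous. Indeed, if $k\le n$ and $|t-t'|<\frac12\Lambda^{-k}$, then
\[
d^u(f^n\gamma_n(t),f^n\gamma_n(t'))<\Lambda^{-k}\ell_n\le\ell_{n-k}.
\]
So the $f^k$-images of the two points are less than $1/2$ apart, and the points themselves are less than $2^{-k-1}$ apart. We pass to a subsequence that converges uniformly to an unstable path $\gamma_*$. Its endpoints are at distance $1/2$.

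Fix $m$ with $2^m>2\Lambda+2$. Then for all $n$
\[
\nu_{n+1}(\gamma_n)\le2\Lambda\ell_n+1\le(2\Lambda+2)\ell_n<\ell_{n+m}\le\alpha_{n+m}.
\]
Let $\sigma$ be any stable path starting at $\gamma_*(0)$. By continuity of $W^s$, there are stable paths $\sigma_n$ starting at $\gamma_n(0)$ which converge uniformly to $\sigma$. For large $n$ they satisfy $\nu_{m+1}(\sigma_n)\le\nu_{m+2}(\sigma)$, whereas $\beta_{n+m}\to\infty$. By Lemma~\ref{slide}, $f^{-m}\gamma_n$ and $f^{-m}\sigma_n$ span a rectangle whose unstable sides have diameter less than $1/2$. These rectangles are given by a fixed finite number of successive brackets, so they converge. Therefore $f^{-m}\gamma_*$ and $f^{-m}\sigma$ span a rectangle whose unstable sides have diameter at most $1/2$.

Crucially, $m$ does not depend on $\sigma$. Let $\gamma=f^{-m-j}\gamma_*$, where $j\ge0$ and $2^{-j}\le\varepsilon$, and let $x=\gamma(0)$. Then $\gamma$ spans a rectangle $R$ with every stable path $\sigma$ starting at $x$, and its unstable sides have diameter at most $\min(\varepsilon,1/2)$.

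Put $\Phi(t,\sigma(1))=R(t,1)$. This is well defined by (R3). It is locally given by brackets, hence continuous, and each $\Phi(t,\cdot)$ is a local homeomorphism $W^s(x)\to W^s(\gamma(t))$. By (R2), this map has an inverse branch on the unit ball about each point of its image, through each preimage of the center. So it is a covering map. Since stable leaves are simply connected, it is a homeomorphism. \qed

\section{Center-stable manifolds and their growth}\label{cs}
We begin with a version of the usual cone argument. It uses only domination.

\begin{lemma}\label{cone}
Local stable holonomy carries integral manifolds of $E^c$ to integral manifolds of $E^c$.
\end{lemma}
\begin{proof}
Let $D$ be an open $d$-disc tangent to $E^c$, and let $h$ be a local stable holonomy defined on $D$. The \emph{secant} of two nearby points of an unstable leaf is the vector joining them in the exponential chart of the leaf. Let $p_i\ne q_i$ be points of $D$ that converge to the same point of $D$. We claim that the slopes of the secants of $hp_i,hq_i$ tend to zero.

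Fix a small $\eta>0$. Let $k_i$ be the first time $k$ at which $d^u(f^kp_i,f^kq_i)\ge\eta$; then $k_i\to\infty$. Since $f$ expands $D$, every $f^kD$ contains an almost flat disc of fixed radius about $f^kp_i$. If $\eta$ is small compared with this radius, induction shows that $f^kq_i$ lies in this disc for all $k\le k_i$. So at time $k_i$ the secant has length between $\eta$ and $\Lambda\eta$ and slope at most $1/2$.

The points $f^{k_i}hp_i$ and $f^{k_i}hq_i$ lie within $o(1)$ of $f^{k_i}p_i$ and $f^{k_i}q_i$, on a common local unstable leaf. Their secant therefore has length at most $2\Lambda\eta$ and slope at most $1$. Now iterate backwards. Each step halves the length, and it halves the slope up to an error that tends to zero with the length. So for small $\eta$ the slope stays below $1$, and after $k_i$ steps it is $o(1)$. This proves the claim.

Thus all limiting secants of $h(D)$ lie in $E^c$. In a chart, the projection of $h(D)$ to $E^c$ is locally injective, hence open by invariance of domain. So $h(D)$ is locally a graph. By the claim it is differentiable and tangent to $E^c$, and hence it is $C^1$.
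\end{proof}

For the rest of the paper we are in one of two settings.
\begin{itemize}
\item $E^c$ is pinched. We let $\C$ be the class of all unstable paths.
\item $E^c$ is a line with pinched growth. We let $\C$ consist of the paths $\iota\circ c$, where $\iota\colon\R\to M$ is a unit speed curve tangent to $E^c$ and $c\colon[0,1]\to\R$ is continuous. Such curves $\iota$ exist and extend any given arc tangent to $E^c$, by Peano's theorem. By Lemma~\ref{cone} and (R3), the class $\C$ is closed under passing to parallel sides.
\end{itemize}
In a complete integral manifold, intrinsic balls of radius $3$ are almost flat discs. Consequently,
\begin{equation}\label{flat}
\text{a path in it of $d^u$-diameter at most $1$ has intrinsic diameter at most $2$.}
\end{equation}
In both settings there is $\delta>0$ such that
\begin{equation}\label{lower}
\alpha_n\ge\delta e^{b_-n},\qquad\beta_n\ge\delta e^{a_-n}.
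\end{equation}
The second bound follows from \eqref{stable}. In the first setting, domination extends the lower bound in \eqref{deriv} to all of $E^u$, which gives the first bound. In the second setting it follows from \eqref{growth} and \eqref{flat}.

Call $\gamma\in\C$ \emph{slow} if $\nu_k(\gamma)\le Ke^{b_+k}$ for some $K$ and all $k\ge0$. Call a stable path \emph{slow} if the same holds with $a_+$ in place of $b_+$. Smooth stable paths are slow. So are rectifiable paths tangent to $E^c$ in the first setting, and arcs tangent to $E^c$ in the second. For these paths $K$ depends only on the length.

By \eqref{pinch} there are positive integers $p,q$ with $1-a_-/a_+<p/(p+q)<b_-/b_+$. Then the numbers
\[
A=e^{b_-(p+q)-b_+p},\qquad B=e^{a_-(p+q)-a_+q}
\]
exceed $1$. Multiplying $p$ and $q$ by a large integer, we arrange that $A\ge2e^{b_+}$ and $B\ge2e^{a_+}$. Put $\delta'=\frac12\delta\min(e^{-a_+},e^{-b_+})$. We say that $\gamma\in\C$, respectively a stable path $\sigma$, has \emph{order $j$} if
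\[
\nu_k(\gamma)\le\delta'A^je^{b_+k}\ \ (k\ge jp),\qquad\text{respectively}\qquad
\nu_k(\sigma)\le\delta'B^je^{a_+k}\ \ (k\ge jq).
\]
A slow path has order $j$ for all large $j$, and how large depends only on $K$. Conversely, a path of order $j$ is slow and satisfies $\nu_0\le Ce^{Cj}$.

\begin{lemma}\label{order}
Paths $\gamma$ and $\sigma$ of order $j$ with a common initial point span a rectangle. The concatenation of one of its sides with a path of order $j$ of the same type has order $j+1$, provided that in the unstable case it belongs to $\C$. In particular, any two slow paths $\gamma,\sigma$ with a common initial point span a rectangle with slow sides.
\end{lemma}
\begin{proof}
Take $n=jp$ and $m=jq$. By \eqref{lower},
\[
\nu_{n+1}(\gamma)\le\delta'e^{b_+}e^{b_-(n+m)}<\alpha_{n+m},
\]
and likewise $\nu_{m+1}(\sigma)<\beta_{n+m}$. So Lemma~\ref{slide} applies. The unstable sides satisfy the bound for order $j$ multiplied by $e^{b_+}$, and the stable sides satisfy it multiplied by $e^{a_+}$. Since $\nu_k$ is subadditive under concatenation, the second claim follows from $A\ge2e^{b_+}$ and $B\ge2e^{a_+}$.
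\end{proof}

\begin{prop}\label{poly}
Suppose that $E^c$ has a complete integral manifold $L$, which is automatic if $d=1$. Then $E^s\oplus E^c$ has a complete integral manifold $P$ of polynomial volume growth which contains the stable leaf of each of its points.
\end{prop}
\begin{proof}
Fix a point $o\in L$, with image $x\in M$, and let $P=L\times W^s(x)$.

\emph{Step 1: the map to $M$.} Given $(v,y)\in P$, join $o$ to $v$ in $L$ and $x$ to $y$ in $W^s(x)$ by slow paths. Let $\Psi(v,y)$ be the far vertex of the rectangle that they span. By (R3) it does not depend on the choice of paths. Also by (R3), near a given point the maps $\Psi(\cdot,y)$ and $\Psi(v,\cdot)$ are compositions of local holonomies, and
\[
\Psi(v',y')=[\Psi(v',y),\Psi(v,y')].
\]
So $\Psi$ is continuous and locally injective.

\emph{Step 2: smoothness.} By Lemma~\ref{cone}, each $L\times\{y\}$ is mapped to an integral manifold of $E^c$. Two nearby points of $P$ are joined through an intermediate point by one such manifold and one stable leaf. Hence all limiting secants lie in $E^s\oplus E^c$. As in the proof of Lemma~\ref{cone}, $P$ is an integral manifold of this bundle. We give it the induced metric.

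\emph{Step 3: completeness.} A smooth stable path starting at $\Psi(v,y)$ spans a rectangle with the slow side that leads back to $y$. The opposite side lies in $W^s(x)$ and lifts the given path to $\{v\}\times W^s(x)$. So $\{v\}\times W^s(x)$ is mapped onto an entire stable leaf, and by (R3) injectively.

Next suppose that $L\times\{y\}$ contains a path of finite length which leaves every compact set. If $d=1$, we take it monotone. Its image in $M$ extends to a compact slow path. Slide this path back to $W^u(x)$ along a slow stable path, using Lemma~\ref{order}. We obtain a compact unstable path which, apart from its endpoint, is the image of a path in $L$ that leaves every compact set. A tail of it has diameter at most $1$. This contradicts \eqref{flat} and the completeness of $L$.

Thus both factors through any point of $P$ are complete. The local product box spanned by their unit discs lies in $P$ and contains a ball of a uniform radius $\rho$. Hence $P$ is complete.

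\emph{Step 4: growth.} Let $r\ge2$. By Step 3, every point of the ball $B(r)\subset P$ about $(o,x)$ is the endpoint of a path
\[
\gamma_1\sigma_1\gamma_2\sigma_2\cdots\gamma_{2^i}\sigma_{2^i},\qquad 2^i\le Cr.
\]
Here the $\gamma$'s lie in the first factors, the $\sigma$'s lie in the second, and all have a fixed order $j_0$.

Consider $\gamma_1\sigma_1\gamma_2\sigma_2$. The reverse of $\sigma_1$ and the path $\gamma_2$ span a rectangle, which by (R1) is their product in $P$. Replace $\sigma_1\gamma_2$ by the other two sides $\gamma_2'\sigma_1'$. By Lemma~\ref{order}, the paths $\gamma_1\gamma_2'$ and $\sigma_1'\sigma_2$ have order $j_0+1$. Doing this throughout halves the number of pairs. After $i$ rounds we are left with a single pair of order $j_0+i$, for which $\nu_0\le R:=Cr^C$. By \eqref{flat}, every point of $B(r)$ therefore lies within stable distance $R$ of the ball of radius $2R$ about $o$ in $L$.

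Choose $k$ with $2R\le2^k<4R$. The $f^{-k}$-image of this ball of $L$ lies in a unit ball of $f^{-k}L$. So it can be covered by $C\Lambda^{2kd}$ balls of radius $\Lambda^{-2k}$. Since $f^k$ shrinks stable distances $R$ to less than $1$, the set $f^kB(r)$ is covered by $C\Lambda^{2kd}$ balls of radius $2$ in $f^kP$. These are almost flat discs, of bounded volume. Pulling back by $f^k$ gives
\[
\vol B(r)\le C\Lambda^{2kd+k(s+d)},
\]
which is polynomial in $r$.
\end{proof}

\section{Betti numbers and foliation cycles}\label{betti}
\begin{lemma}\label{cycle}
Let $F\subset TM$ be an oriented continuous plane field with unit multivector $\xi$. Let $Q$ be a complete integral manifold of $F$ of polynomial growth. Then there is a probability measure $\mu$ on $M$ such that
\[
\int d\theta(\xi)\,d\mu=0\qquad\text{for all smooth forms $\theta$ of degree $\dim F-1$.}
\]
If $f$ is transitive and $Q$ contains the stable leaf of each of its points, then $\mu$ has full support.
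\end{lemma}
\begin{proof}
By polynomial growth there are concentric balls in $Q$ with
\[
\vol B(r_i+i)\le(1+1/i)\vol B(r_i).
\]
Let $\chi_i$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(r_i)$ and to $0$ outside $B(r_i+1)$. Let $\mu$ be a weak limit of the normalized images in $M$ of the measures $\chi_i\vol$. By Stokes' theorem,
\[
\int_Q\chi_i\,d\theta=-\int_Qd\chi_i\wedge\theta=o(\vol B(r_i)).
\]
This proves the first claim.

Let $U\subset M$ be a non-empty open set. Stable leaves are dense and $M$ is compact. So there are $l,\rho>0$ such that every point of $Q$ is within distance $l$ of the center of a $\rho$-ball of $Q$ which is mapped into $U$. Balls in $Q$ of a fixed radius have volume bounded above and below. Hence a maximal $3(l+\rho)$-separated subset of $B(r_i)$ yields at least $c\vol B(r_i)$ disjoint such $\rho$-balls, with $c>0$ independent of $i$. For large $i$ they lie in $B(r_i+i)$. It follows that $\mu(\overline U)>0$.
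\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\xi$ and $\zeta$ be the unit multivectors of $E^s\oplus E^c$ and $E^{uu}$. Orient $M$ by $\xi\wedge\zeta$. By Proposition~\ref{poly} and Lemma~\ref{cycle}, there is a measure $\mu$ of full support such that the current $T(\theta)=\int\theta(\xi)\,d\mu$ is closed.

We smooth $T$ as in \cite{Su}. Take smooth vector fields $X_1,\dots,X_l$ that span every tangent space. For $v\in\R^l$, let $g_v$ be the time-one map of $\sum v_iX_i$. Let $\varphi\ge0$ be a smooth function, positive at $0$ and supported in a small ball of $\R^l$. The current
\[
T'(\theta)=\int T(g_v^*\theta)\,\varphi(v)\,dv
\]
is closed. Each map $v\mapsto g_v(x)$ is a submersion on the support of $\varphi$. Integration along its fibers gives $T'(\theta)=\int_M\theta(\Xi)\,d\vol$ for a smooth multivector field $\Xi$.

The value $\Xi_y$ is an integral, with non-negative weights, of the multivectors $Dg_v\xi_x$ with $g_v(x)=y$. The total weight is positive, because $\mu$ has full support. Since $v$ is small, $\Xi\wedge\zeta$ is positively oriented everywhere. Define a smooth form $\omega$ of degree $u-d$ by $\theta\wedge\omega=\theta(\Xi)\vol$. It is closed because $T'$ is, and $\omega(\zeta)>0$ everywhere.

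The bundle $E^{uu}$ is tangent to the strong unstable foliation \cite{HPS}. Its leaves have polynomial growth, since a ball of radius $2^k$ lies in the $f^k$-image of a unit ball. Lemma~\ref{cycle} gives a probability measure $\mu'$ with $\int d\theta(\zeta)\,d\mu'=0$ for all $\theta$. But $\int\omega(\zeta)\,d\mu'>0$. Hence $\omega$ is not exact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gaps}]
All bundles over $M$ are orientable. We have $H^u(M;\R)\ne0$ by \cite{RS}. If there is a weak line with pinched growth, then also $H^{u-1}(M;\R)\ne0$: this is Theorem~\ref{class} if $u\ge2$, and it is trivial if $u=1$. The hypothesis on $M$ is contradicted.

Now suppose that a weak line integrates to a uniquely ergodic flow, parametrized by arc length. For a unit arc $I$, the ratio of the lengths of $f^{k+1}I$ and $f^kI$ is the average of $\|Df|_{E^c}\|$ over the orbit segment $f^kI$, whose length is at least $2^k$. This average converges to a constant $\kappa>1$, uniformly in $I$. So \eqref{growth} holds with $b_\pm$ arbitrarily close to $\log\kappa$, and the growth is pinched.
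\end{proof}

\section{Anosov diffeomorphisms on $2$-connected manifolds}
In this section $f$ is transitive, $E^c$ is pinched, and $\C$ is the class of all unstable paths. Being joined by a slow path is an equivalence relation on each unstable leaf. We call its classes \emph{slow classes}.

\begin{lemma}\label{open}
If some slow class has non-empty interior in its leaf, then $M$ is covered by Euclidean space.
\end{lemma}
\begin{proof}
Let $V$ be this interior and let $x\in M$. Since $W^s(x)$ is dense, there is a smooth stable path $\sigma$ from a point $v\in V$ to $x$. Holonomy along $\sigma$ maps a small neighborhood $V_0\subset V$ of $v$ onto a neighborhood of $x$ in $W^u(x)$. By (R3), the image of $w\in V_0$ is the far vertex of the rectangle spanned by $\sigma$ and a slow path from $v$ to $w$. By Lemma~\ref{order}, this image lies in the slow class of $x$. So all slow classes are open, and each unstable leaf is a single class.

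Step 1 of Proposition~\ref{poly} now defines a local homeomorphism
\[
\Psi\colon W^u(x)\times W^s(x)\to M.
\]
As at the beginning of Step 3, sliding slow paths back shows that $\Psi$ maps every factor, of either type, homeomorphically onto an entire leaf. Hence local product boxes of uniform size lift through every point, and $\Psi$ is a covering map.
\end{proof}

\begin{lemma}\label{hyper}
If $d=u-1$ and no slow class has interior, then $E^c$ has a complete integral manifold.
\end{lemma}
\begin{proof}
In a chart $(v,t)\in\R^d\times\R$ of an unstable leaf, of uniform size, $E^c$ is given by $dt=H(v,t)\,dv$ with $H$ continuous and small. By Peano's theorem, short polygonal paths in $\R^d$ have lifts tangent to $E^c$ through any initial point, and these lifts are slow. No slow class contains a non-degenerate vertical segment. Otherwise every point near the midpoint of the segment could be joined to the segment by a lift, and the class would have interior.

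Suppose that two lifts of one path, with the same initial point, ended at different heights. Every intermediate height would then be reached as well: lift backwards until one of the two given lifts is met, and then follow it. This would produce a vertical segment in a slow class. So lifts are unique, and hence they depend continuously on the data.

The lift of a small triangle is closed. If it were not, shrinking the triangle to its initial vertex would again sweep out a vertical segment in a slow class. Therefore the lifts of the radial segments issuing from a point form a graph which contains the lift of every short segment that starts on it. This graph is an integral manifold of $E^c$. By uniqueness of lifts these discs, which have uniform size, fit together into complete integral manifolds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Since $M$ is closed and simply connected, it is not covered by Euclidean space. By Lemma~\ref{open}, no slow class has interior. In particular $d<u$, because for $d=u$ all smooth unstable paths are slow.

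As $u\le3$, either $d=1$ or $d=u-1$. So $E^c$ has a complete integral manifold, by Peano's theorem or by Lemma~\ref{hyper}. All bundles over $M$ are orientable, and Theorem~\ref{class} gives $H^{u-d}(M;\R)\ne0$ with $u-d\in\{1,2\}$. This is impossible for a $2$-connected manifold.

Finally, for a transitive Anosov diffeomorphism of $\Sph^3\times\Sph^3$ we have $0<u<6$ and $H^u(M;\R)\ne0$ by \cite{RS}. Hence $u=3$, and the first statement applies.
\end{proof}

\begin{thebibliography}{GRH}
\bibitem[Br]{Br} M. Brin, \emph{Nonwandering points of Anosov diffeomorphisms}, Ast\'erisque 49 (1977), 11--18.
\bibitem[BM]{BM} M. Brin, A. Manning, \emph{Anosov diffeomorphisms with pinched spectrum}, Lecture Notes in Math. 898, Springer, 1981, 48--53.
\bibitem[DG]{DG} J. DeWitt, A. Gogolev, \emph{Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms}, arXiv:2309.07323.
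\bibitem[Fr]{Fr} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14 (1970), 61--93.
\bibitem[GL]{GL} A. Gogolev, J.-F. Lafont, \emph{Aspherical products which do not support Anosov diffeomorphisms}, arXiv:1511.00261.
\bibitem[GRH]{GRH} A. Gogolev, F. Rodriguez Hertz, \emph{Manifolds with higher homotopy which do not support Anosov diffeomorphisms}, arXiv:1212.4514.
\bibitem[Ha]{Ha} A. Hammerlindl, \emph{Polynomial global product structure}, arXiv:1203.5319.
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[Nek]{Nek} V. Nekrashevych, \emph{Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds}, arXiv:1210.7383.
\bibitem[Neo]{Neo} C. Neofytidis, \emph{Anosov diffeomorphisms of products I. Negative curvature and rational homology spheres}, arXiv:1709.05511.
\bibitem[New]{New} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970), 761--770.
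\bibitem[Pl]{Pl} J. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975), 327--361.
\bibitem[RS]{RS} D. Ruelle, D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology 14 (1975), 319--327.
\bibitem[Sm]{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.
\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.
\end{thebibliography}
\end{document}
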